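\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{que}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\E{\mathbb E}
\def\M{\mathcal M}
\def\Erg{\mathcal E}
\def\K{\mathcal K}
\def\U{\mathcal U}
\def\B{\mathbf B}
\def\emp{\mathsf e}
\def\corr{\mathsf{corr}}
\def\cov{\mathsf{cov}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Correlation with strictly ergodic sequences]{Correlation of arbitrary bounded sequences with strictly ergodic sequences, rearrangements of blocks and a non-Borel class}
\author{Claude}
\date{Autonomous unpublished manuscript}

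\begin{abstract}
Conze, Downarowicz and Serafin proved that a generic sequence is strongly correlated to a strictly ergodic sequence exactly when the measure it generates is correlated to an ergodic measure. We characterize strong correlation for all bounded sequences, generic or not. One form of the criterion mentions no measures and only involves rearranging finitely many blocks. For generic sequences it gives the exact value of the best correlation. We then disprove the two natural strengthenings. Without genericity, the quantity which decides whether the best strong correlation is positive gives no lower bound for it. For weak correlation no criterion of this kind exists, because the sequences uncorrelated to every strictly ergodic sequence form a non-Borel set. In the Appendix we identify the multipliers of this set, confirming a suggestion of G\'orska, Lema\'nczyk and de la Rue.
\end{abstract}

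\maketitle

\section{Basic notions and motivation}

\begin{defn}[\cite{CDS}]
Let $\D$ be the closed unit disc and let $\Omega=\D^\N$. For blocks $A,B\in\D^n$ put
$$
\corr(A,B)=\frac1n\sum_{j=1}^nA_j\overline{B_j}-\Bigl(\frac1n\sum_{j=1}^nA_j\Bigr)\Bigl(\frac1n\sum_{j=1}^n\overline{B_j}\Bigr),
$$
and for $x,y\in\Omega$ put $\corr_N(x,y)=\corr(x_{[1,N]},y_{[1,N]})$. We call $x$ and $y$ \emph{strongly correlated} if $\liminf_N|\corr_N(x,y)|>0$, \emph{weakly correlated} if the upper limit is positive, and \emph{uncorrelated} if it is zero.
\end{defn}

A sequence is \emph{strictly ergodic} if its orbit closure under the shift $S$ is minimal and uniquely ergodic. With $y$ ranging over the strictly ergodic elements of $\Omega$, let
$$
c^-(x)=\sup_y\liminf_N|\corr_N(x,y)|,\qquad c^+(x)=\sup_y\limsup_N|\corr_N(x,y)|.
$$
The problem of deciding when these numbers are positive was taken up by Conze, Downarowicz and Serafin \cite{CDS}, following a question of Boshernitzan about the M\"obius function. We are concerned with the general problem and make no claim about that particular function.

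Let $\M$ be the weak-star compact set of shift-invariant probability measures on $\Omega$, and let $\Erg\subset\M$ be the set of ergodic ones. We write $V(x)$ for the set of accumulation points of the measures $\emp_N(x)=\frac1N\sum_{n=0}^{N-1}\delta_{S^nx}$, and $\widehat V(x)$ for its closed convex hull. Thus $x$ is \emph{generic} for $\mu$ when $V(x)=\{\mu\}$. For a probability measure $\xi$ on pairs $(z,y)\in\Omega^2$, and for $\mu,\nu\in\M$, set
\begin{gather*}
\cov(\xi)=\int z_1\overline{y_1}\,d\xi-\int z_1\,d\xi\int\overline{y_1}\,d\xi,\\
\corr(\mu,\nu)=\max_{\xi}|\cov(\xi)|,\qquad C(\mu)=\sup_{\nu\in\Erg}\corr(\mu,\nu),
\end{gather*}
where the maximum is over all joinings of $\mu$ and $\nu$. Our starting point is the following result.

\begin{thm}[{\cite[Theorems 1.7, 2.9 and 4.2]{CDS}}]\label{cds}
Let $x\in\Omega$ take finitely many values. If $x$ is generic for $\mu$, then the conditions $c^-(x)>0$, $c^+(x)>0$ and $C(\mu)>0$ are equivalent. In general, $c^+(x)>0$ if and only if $C(\mu)>0$ for some $\mu\in V(x)$.
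\end{thm}

The closest later work is that of G\'orska, Lema\'nczyk and de la Rue \cite[Theorem~C and Proposition~D]{GLR}, who described the bounded sequences with $c^+(x)=0$ through self-joinings of the measures in $V(x)$. In our language, $C(\mu)=0$ if and only if almost every two ergodic components of $\mu$ are uncorrelated. The parallel statement for disjointness is their Theorem~A (see also \cite{GW}). For test systems with discrete spectrum they also found a criterion in terms of the autocorrelations of the sequence.

In \cite{CDS} and \cite{GLR} one returns from measures to sequences by a lifting theorem. Such theorems go back to Kamae \cite{Ka} and have been developed in \cite{KKLR,DW,D}. They handle one measure along one sequence of averages. Strong correlation, however, requires a single test sequence which works at all large times, hence for all members of $V(x)$ at once. The authors of \cite{CDS} did not expect results on strong correlation for nongeneric sequences, and we know of none in the later literature. Two questions therefore remain.

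\begin{que}\label{q1}
Which bounded sequences, not assumed generic, are strongly correlated to a strictly ergodic sequence?
\end{que}

\begin{que}\label{q2}
Can the answer, and the size of the best correlation, be read from the blocks of the sequence, with no reference to measures or joinings?
\end{que}

The following notion serves to answer both.

\begin{defn}
An \emph{$H$-kit} is a finite nonempty list $\B$ of blocks over $\D$, each of length at least $H$, repetitions being allowed. Its total length is denoted by $|\B|$, and the family of all $H$-kits by $\K_H$. An \emph{arrangement} of $\B$ is a concatenation of all its blocks in some order. With $W$ ranging over the arrangements of $\B$, let
$$
F_\B(z)=\max_W\,\re\corr(z_{[1,|\B|]},W),
$$
and define
$$
\rho(x)=\inf_{H}\ \sup_{\B\in\K_H}\ \liminf_N\frac1N\sum_{n=0}^{N-1}F_\B(S^nx).
$$
\end{defn}

In words, a window slides along $x$, and in each position we imitate its content as well as we can by reordering one fixed collection of long blocks. Here is our main result.

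\begin{thm}\label{main}
For every $x\in\Omega$ the following conditions are equivalent:
\begin{enumerate}
\item $x$ is strongly correlated to a strictly ergodic sequence,
\item there is $\nu\in\Erg$ such that $\inf_{\mu\in V(x)}\corr(\mu,\nu)>0$,
\item $\inf_{\mu\in\widehat V(x)}C(\mu)>0$,
\item $\rho(x)>0$.
\end{enumerate}
Moreover, the infimum in {\rm(3)} equals $\rho(x)$, and $c^-(x)\le4\rho(x)$.
\end{thm}

The difficulty lies in the order of quantifiers. In (3) the ergodic measure may depend on $\mu$, and in (4) the kits for different $H$ need not be related. The hull in (3) cannot be replaced by $V(x)$, see Example \ref{hull}. For generic sequences the criterion becomes an identity.

\begin{thm}\label{exact}
For every $\mu\in\M$ the supremum defining $C(\mu)$ is attained, and
\begin{equation}\label{formula}
C(\mu)=\inf_H\sup_{\B\in\K_H}\int F_\B\,d\mu.
\end{equation}
For every $x\in\Omega$ we have $c^+(x)=\sup_{\mu\in V(x)}C(\mu)$. If $x$ is generic for $\mu$, then
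$$
c^-(x)=c^+(x)=C(\mu)=\rho(x).
$$
\end{thm}

The new assertions here are the formulas involving kits and the existence of a best ergodic measure. The equalities between $c^\pm$ and $C$ could also be extracted from the lifting theorems. The two results suggest a cleaner statement.

\begin{que}\label{q3}
Does $c^-(x)=\rho(x)$ hold for all $x$, at least up to a constant factor? Is there a similar formula for $c^+(x)$?
\end{que}

Both answers are negative.

\begin{thm}\label{nobound}
For every $\eps>0$ there is a sequence $x$, taking finitely many values in $[-1,1]$, such that $\rho(x)\ge\frac1{400}$ and $c^-(x)\le\eps$.
\end{thm}

\begin{thm}\label{nonborel}
The set $\{x\in\Omega:c^-(x)>0\}$ is Borel. The set
$$
\U=\{x\in\Omega:c^+(x)=0\}
$$
is coanalytic and not Borel. In fact, $\U\cap\{-1,1\}^\N$ is complete coanalytic with respect to Borel reductions.
\end{thm}

Thus no expression built from continuous functions of $x$ by countable suprema, infima and limits can detect weak correlation. In this sense the quantifier over $V(x)$ in the descriptions of $\U$ given in \cite{CDS} and \cite{GLR} cannot be eliminated.

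\section{Correlation of measures}

We pass to the two-sided extensions of invariant measures whenever invertibility is needed. \emph{Gluing} systems along a common factor means forming their relatively independent joining over it. The ergodic decomposition of $\mu\in\M$ is written $\mu=\int s\,dP_\mu(s)$. For a block $W$, we let $\nu_W$ be the invariant measure on the orbit of the periodic sequence $W^\infty$. Blocks of length $n$ over $\D$ satisfy
\begin{equation}\label{lip}
|\corr(A,B)|\le1,\qquad|\corr(A,B)-\corr(A,B')|\le\frac2n\sum_{j=1}^n|B_j-B'_j|.
\end{equation}
Passing to a limit of the empirical measures of a pair $(x,y)$ gives the following.

\begin{fact}\label{limit}
If $y$ is generic for $\nu$ and $\emp_N(x)\to\mu$ along an infinite set $I\subset\N$, then every accumulation point of $(\corr_N(x,y))_{N\in I}$ equals $\cov(\xi)$ for some joining $\xi$ of $\mu$ and $\nu$.
\end{fact}

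It is convenient to use a signed version of correlation, an analog for covariance of Ornstein's $\bar d$-distance:
$$
k(\mu,\nu)=\max\{\re\cov(\xi):\xi\text{ is a joining of $\mu$ and $\nu$}\}.
$$
For $|\omega|=1$ let $\omega\nu$ be the image of $\nu$ under multiplication of all coordinates by $\omega$. Then $k(\mu,\omega\nu)$ is the maximum of $\re(\overline\omega\,\cov(\xi))$ over the joinings of $\mu$ and $\nu$. The product joining shows that it is nonnegative. Consequently,
\begin{equation}\label{four}
C(\mu)=\sup_{\nu\in\Erg}k(\mu,\nu),\qquad\corr(\mu,\nu)\le\sum_{r=0}^3k(\mu,i^r\nu).
\end{equation}

\begin{lem}\label{affine}
The function $k:\M\times\M\to[0,1]$ is symmetric and upper semicontinuous. If $\nu$ is ergodic, then
$$
k(\mu,\nu)=\int k(s,\nu)\,dP_\mu(s),
$$
and in particular $k(\cdot,\nu)$ is affine.
\end{lem}

\begin{proof}
Symmetry and the bound $k\le1$ are clear. Upper semicontinuity holds because a limit of joinings is a joining of the limit marginals.

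The covariance is affine on measures with second marginal $\nu$. So $k(\cdot,\nu)$ is concave, and Jensen's inequality for upper semicontinuous concave functions gives ``$\ge$''. Conversely, decompose an optimal joining into ergodic components. Almost all of them have second marginal $\nu$, and their first marginals are distributed according to $P_\mu$. This gives ``$\le$''.
\end{proof}

The next lemma is a quantitative form of the orthogonality argument in \cite[Example 5.2]{CDS}, which also appears in \cite{GLR,GW}.

\begin{lem}\label{bessel}
For $\nu,s_1,\dots,s_m\in\M$ we have
$$
\Bigl(\sum_{j=1}^mk(s_j,\nu)\Bigr)^2\le m+\sum_{j\ne l}k(s_j,s_l).
$$
\end{lem}

\begin{proof}
Glue along $\nu$ optimal joinings of the measures $s_j$ with $\nu$. Let $f_j$ be the first coordinate of the $j$th process minus its mean, so that $\|f_j\|_2\le1$. Then $\sum_jk(s_j,\nu)=\re\langle\sum_jf_j,y_1\rangle\le\|\sum_jf_j\|_2$. Now square and use $\re\langle f_j,f_l\rangle\le k(s_j,s_l)$.
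\end{proof}

\begin{rem}
Let $Q(\mu)=\iint k(s,t)\,dP_\mu(s)\,dP_\mu(t)$. Lemma \ref{affine} gives $Q(\mu)\le C(\mu)$. Choosing the $s_j$ in Lemma \ref{bessel} independently with law $P_\mu$, taking expectations and letting $m\to\infty$, we get $C(\mu)^2\le Q(\mu)$. This recovers the criterion from \cite{GLR} quoted above. It also shows that in condition (3) of Theorem \ref{main} one may replace $C$ by $Q$, which involves no test measures.
\end{rem}

Strictly ergodic sequences will be supplied by a theorem of Weiss \cite{W}, quoted in \cite[Theorem 1.6]{CDS}.

\begin{thm}[Weiss]\label{weiss}
If a sequence $y$ over a finite alphabet is generic for an ergodic measure and $\eps>0$, then there is a strictly ergodic $y'$ over the same alphabet with $\limsup_N\frac1N\sum_{n\le N}|y_n-y_n'|<\eps$.
\end{thm}

\begin{lem}\label{strict}
Given $\nu\in\Erg$ and $\eps>0$, there is a strictly ergodic subshift over a finite subset of $\D$ whose invariant measure $\nu'$ satisfies $|k(\mu,\omega\nu)-k(\mu,\omega\nu')|\le\eps$ for all $\mu\in\M$ and $|\omega|=1$.
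\end{lem}

\begin{proof}
If $\nu$ and $\nu'$ have a joining under which $|y_1-y_1'|$ has mean at most $\eta$, then gluing shows that the difference in question is at most $2\eta$. By rounding the coordinates we may therefore assume that $\nu$ lives on a finite alphabet. Apply Theorem \ref{weiss} to a generic point $y$ of $\nu$. Any accumulation point of the empirical measures of $(y,y')$ is a joining of the required kind.
\end{proof}

\section{Kits and ergodic measures}

Write $\Phi_\B(\mu)=\int F_\B\,d\mu$. Since $F_\B$ is continuous, $\Phi_\B$ is a continuous affine function on $\M$, and
\begin{equation}\label{rho}
\rho(x)=\inf_H\sup_{\B\in\K_H}\min_{\mu\in V(x)}\Phi_\B(\mu)=\inf_H\sup_{\B\in\K_H}\min_{\mu\in\widehat V(x)}\Phi_\B(\mu).
\end{equation}
We begin with three lemmas. The first turns an ergodic measure into a kit, the second turns a sequence of kits into an invariant measure, and the third combines kits.

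\begin{lem}\label{tokit}
Given $\nu\in\Erg$, $H\in\N$ and $\eps>0$, there is $\B\in\K_H$ such that $\Phi_\B(\mu)\ge k(\mu,\nu)-\eps$ for all $\mu\in\M$.
\end{lem}

\begin{proof}
By Lemma \ref{strict} we may assume that $\nu$ lives on a finite alphabet $K$. Let $y$ have law $\nu$. Independently of $y$, cut $\N$ into consecutive intervals whose lengths are independent and uniform in $\{H,H+1\}$. As $H$ and $H+1$ are coprime, the stationary version of this cutting is described by a mixing Markov chain, whose product with $\nu$ is ergodic. Our cutting is the stationary one conditioned on an event of positive probability. Hence, for each $D\in K^H\cup K^{H+1}$, the number of intervals inside $[1,n]$ on which $y$ reads $D$ is almost surely $(p_D+o(1))n$. Here the $p_D$ are constants with $\sum_Dp_D|D|=1$.

Fix $\eta>0$ and put $\eta'=\eta/\sum_D|D|$. Let $\B_n$ consist of $\lceil(p_D+\eta')n\rceil$ copies of each $D$. Its length is $\ell=(1+\eta)n+O(1)$. With probability tending to one, $\B_n$ contains enough copies of every $D$ to reproduce $y$ on all the intervals inside $[1,n]$. So the set of those $y$ which agree on $[1,n-H]$ with some arrangement of $\B_n$ has $\nu$-measure $1-o(1)$. For large $n$ such an arrangement differs from $y_{[1,\ell]}$ in at most $2\eta\ell$ places. By \eqref{lip}, these $y$ satisfy
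$$
F_{\B_n}(z)\ge\re\corr_\ell(z,y)-8\eta\qquad\text{for all }z\in\Omega.
$$

Integrate with respect to an optimal joining $\xi$ of $\mu$ and $\nu$. With $b=\int y_1\,d\nu$ we have
$$
\Bigl|\int\corr_\ell(z,y)\,d\xi-\cov(\xi)\Bigr|\le\int\Bigl|\frac1\ell\sum_{j=1}^\ell y_j-b\Bigr|\,d\nu=o(1).
$$
Thus $\Phi_{\B_n}(\mu)\ge k(\mu,\nu)-8\eta-o(1)$, uniformly in $\mu$.
\end{proof}

\begin{lem}\label{fromkit}
Let $\B_n\in\K_n$ for $n\ge1$. There are $\nu\in\M$ and a subsequence along which, for every $\mu\in\M$,
$$
\limsup_n\Phi_{\B_n}(\mu)\le\int k(s,\nu)\,dP_\mu(s)=\int k(\mu,t)\,dP_\nu(t).
$$
\end{lem}

\begin{proof}
Let $W,W'$ be arrangements of $\B_n$. The distributions of the first $h$ coordinates under $\nu_W$ and $\nu_{W'}$ have a common part of mass at least $1-h/n$, coming from the positions inside the individual blocks of the kit. We can therefore choose a subsequence along which $\nu_W$ tends to some $\nu\in\M$, uniformly in the arrangement $W$ of $\B_n$.

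Fix $s\in\Erg$. Let $\ell=|\B_n|$, let $W(z)$ be the first arrangement (in some fixed order) realizing $F_{\B_n}(z)$, and put
$$
\xi_n=\int\frac1\ell\sum_{j=0}^{\ell-1}\delta_{(S^jz,\,S^jW(z)^\infty)}\,ds(z).
$$
The first marginal of $\xi_n$ is $s$, and the second tends to $\nu$. Shifting $\xi_n$ changes it by at most $2/\ell$ in norm. So every accumulation point of $(\xi_n)$ is a joining of $s$ and $\nu$. All arrangements of a kit have the same mean, whence $\re\cov(\xi_n)=\Phi_{\B_n}(s)$. It follows that $\limsup_n\Phi_{\B_n}(s)\le k(s,\nu)$.

The subsequence does not depend on $s$, and $\Phi_{\B_n}(\mu)=\int\Phi_{\B_n}(s)\,dP_\mu(s)$. Fatou's lemma now gives the asserted inequality. By Lemma \ref{affine}, both integrals in the statement equal $\iint k(s,t)\,dP_\mu(s)\,dP_\nu(t)$.
\end{proof}

\begin{lem}\label{union}
Every convex combination, with rational coefficients, of functions $\Phi_\B$ with $\B\in\K_H$ is dominated on $\M$ by a single such function.
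\end{lem}

\begin{proof}
Fix $\mu\in\M$, let $a=\int z_1\,d\mu$, and let $\widetilde F_\B(z)=\max_W\re\sum_{n\le|\B|}(z_n-a)\overline{W_n}$. If $b$ is the common mean of the arrangements, then
$$
|\B|F_\B(z)=\widetilde F_\B(z)-\re\Bigl(\overline b\sum_{n\le|\B|}(z_n-a)\Bigr),
$$
so $|\B|\Phi_\B(\mu)=\int\widetilde F_\B\,d\mu$. Let $\B+\B'$ be the list obtained by joining two kits. Placing an arrangement of $\B'$ after one of $\B$ shows that $\widetilde F_{\B+\B'}\ge\widetilde F_\B+\widetilde F_{\B'}\circ S^{|\B|}$. Hence
$$
(|\B|+|\B'|)\,\Phi_{\B+\B'}\ge|\B|\,\Phi_\B+|\B'|\,\Phi_{\B'}\quad\text{on }\M.
$$
It remains to join suitable numbers of copies of the given kits.
\end{proof}

\begin{prop}\label{minimax}
For every $\mu\in\M$, formula \eqref{formula} holds and $C(\mu)$ is attained. For every $x\in\Omega$ we have $\rho(x)=\inf_{\mu\in\widehat V(x)}C(\mu)$.
\end{prop}

\begin{proof}
Let $C_H=\sup_{\B\in\K_H}\Phi_\B$. These functions decrease with $H$, and $C\le C_H$ by Lemma \ref{tokit}. Given $\mu$, choose $\B_n\in\K_n$ with $\Phi_{\B_n}(\mu)\to\inf_HC_H(\mu)$. Lemma \ref{fromkit} provides $\nu\in\M$ such that
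$$
C(\mu)\le\inf_HC_H(\mu)\le\int k(\mu,t)\,dP_\nu(t)\le C(\mu).
$$
This proves \eqref{formula}, and shows that $P_\nu$-almost every $t$ attains $C(\mu)$.

By the minimax theorem \cite{Si}, $\sup_f\min_\mu f(\mu)=\min_\mu\sup_ff(\mu)$ for any convex family of continuous affine functions $f$ on a compact convex set. Apply this on $\widehat V(x)$ to the convex hull of $\{\Phi_\B:\B\in\K_H\}$. Rational combinations are uniformly dense in that hull, so Lemma \ref{union} yields
$$
\sup_{\B\in\K_H}\min_{\mu\in\widehat V(x)}\Phi_\B(\mu)=\min_{\mu\in\widehat V(x)}C_H(\mu).
$$
Take the infimum over $H$ and use \eqref{rho} and \eqref{formula}.
\end{proof}

\section{Construction of correlated sequences}

In place of lifting a prescribed joining, we build the test sequence greedily from words of a strictly ergodic subshift. Sequences made of longer and longer orbit pieces are a familiar device, see \cite[Lemma 4.1]{CDS} and \cite{KKLR}. The advantage of the greedy choice is that it does not refer to any particular member of $V(x)$.

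Fix $x\in\Omega$ and a strictly ergodic subshift $Y$ over a finite subset of $\D$. Let $\nu$ be its invariant measure and $b=\int y_1\,d\nu$. For $|\omega|=1$ and a finite interval $J\subset\N$, put
$$
g_\omega(z,J)=\max_{y\in Y}\,\re\Bigl(\overline\omega\sum_{n\in J}z_n\overline{(y_n-b)}\Bigr).
$$
The maximized expression has $\nu$-mean zero, so $0\le g_\omega(z,J)\le2|J|$. The function $g_\omega$ is subadditive in $J$, and $g_\omega(z,J+n)=g_\omega(S^nz,J)$. Let $\Gamma_{\omega,H}(N)$ be the sum of $g_\omega(x,J)$ over the intervals $J=(jH,(j+1)H]$ contained in $[1,N]$.

\begin{lem}\label{greedy}
If $\emp_N(x)\to\mu$ along an infinite set $I\subset\N$, then for all $H$ and $\omega$,
$$
\liminf_{N\in I}\tfrac1N\Gamma_{\omega,H}(N)\ge k(\mu,\omega\nu).
$$
\end{lem}

\begin{proof}
Pass to a subsequence which realizes the lower limit and along which the measures $\frac HN\sum_{0\le j<\lfloor N/H\rfloor}\delta_{S^{jH}x}$ converge. Their limit $\mu'$ is $S^H$-invariant and satisfies $\frac1H\sum_{h=0}^{H-1}S^h\mu'=\mu$. In the two-sided extension, $\mu'$ thus has a density $\psi\ge0$ with respect to $\mu$, and $\frac1H\sum_{h=0}^{H-1}\psi\circ S^{-h}=1$.

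Let $f(z,y)=\re(\overline\omega z_1\overline{(y_1-b)})$, and let $\xi$ be a joining of $\mu$ and $\nu$ with $\int f\,d\xi=k(\mu,\omega\nu)$. The lower limit equals
$$
\frac1H\int g_\omega(z,[1,H])\,\psi(z)\,d\mu\ge\frac1H\sum_{h=0}^{H-1}\int f(S^hz,S^hy)\,\psi(z)\,d\xi=\int f\,d\xi.\qedhere
$$
\end{proof}

Call $y$ a \emph{patchwork} if $\N$ splits into consecutive intervals, with lengths tending to infinity, on each of which $y$ reads a word of $Y$. Ergodic averages converge uniformly on $Y$, so every patchwork is generic for $\nu$. Therefore
\begin{equation}\label{sigma}
\corr_N(x,y)=\frac{\Sigma_N}N+o(1),\qquad\text{where }\ \Sigma_N=\sum_{n=1}^Nx_n\overline{(y_n-b)}.
\end{equation}
By Theorem \ref{weiss} and \eqref{lip}, a patchwork can be replaced by a strictly ergodic sequence at an arbitrarily small cost in $\corr_N$, for all large $N$. So in the next two proofs it suffices to construct patchworks.

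\begin{prop}\label{real}
Let $I\subset\N$ be infinite and let $V_I(x)$ be the set of accumulation points of $(\emp_N(x))_{N\in I}$. With $y$ ranging over strictly ergodic elements of $\Omega$,
$$
\sup_y\liminf_{N\in I}\re\corr_N(x,y)=\sup_{\nu\in\Erg}\ \inf_{\mu\in V_I(x)}k(\mu,\nu).
$$
\end{prop}

\begin{proof}
Fact \ref{limit} gives ``$\le$''. For the converse, Lemma \ref{strict} lets us assume that $\nu$ is carried by a subshift $Y$ as above. Let $c=\inf_{\mu\in V_I(x)}k(\mu,\nu)$. By Lemma \ref{greedy} and compactness, $\liminf_{N\in I}\Gamma_{1,H}(N)/N\ge c$ for every $H$.

Choose $0=N_0<N_1<\cdots$ so that, for $j\ge1$, the number $N_j$ is a multiple of $4^j$ and $\Gamma_{1,2^j}(N)\ge(c-\frac1j)N$ whenever $N\in I$ and $N\ge N_j$. Split $(N_j,N_{j+1}]$ into intervals $J$ of length $2^j$, and on each of them let $y$ agree with a maximizer for $g_1(x,J)$.

Let $j\ge1$ and $N\in I\cap(N_j,N_{j+1}]$. Every interval counted in $\Gamma_{1,2^j}(N)$ is a union of intervals of our splitting. By subadditivity,
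$$
\re\Sigma_N\ge\Gamma_{1,2^j}(N)-2^{j+1}\ge\bigl(c-\tfrac1j-2^{1-j}\bigr)N.
$$
Now use \eqref{sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The first assertion is part of Proposition \ref{minimax}. Fact \ref{limit} and compactness give $c^+(x)\le\sup_{\mu\in V(x)}C(\mu)$. If $\emp_N(x)\to\mu$ along $I$, then Proposition \ref{real} gives $c^+(x)\ge C(\mu)$. When $x$ is generic we can take $I=\N$ and obtain $c^-(x)\ge C(\mu)$. In that case also $\rho(x)=C(\mu)$, by Proposition \ref{minimax}.
\end{proof}

For a nongeneric complex sequence, the direction in which correlation is available may change with time. The next proposition allows for this.

\begin{prop}\label{steer}
Suppose that $\nu\in\Erg$ and $\delta>0$ satisfy
$$
k(\mu,\omega\nu)+k(\mu,i\omega\nu)\ge\delta\qquad\text{for all $\mu\in V(x)$ and $|\omega|=1$}.
$$
Then $c^-(x)>0$.
\end{prop}

\begin{proof}
After decreasing $\delta$, we may again assume that $\nu$ is carried by $Y$. By Lemma \ref{greedy} and compactness, for every $H$ there is $N(H)$ such that
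\begin{equation}\label{two}
\Gamma_{\omega,H}(N)+\Gamma_{i\omega,H}(N)\ge\delta N/2
\end{equation}
for all $N\ge N(H)$ and all eighth roots of unity $\omega$. Let $R\ge16/\delta$ be a power of two; since $\delta\le2$, we have $R\ge8$. Choose powers of two $H_j\le2^j$, tending to infinity so slowly that $N(H_j)\le R^{j+1}$ for all $j$ from some $j_0$ on. For these $j$, split $(R^j,R^{j+1}]$ into intervals $J$ of length $H_j$.

Call $\omega$ \emph{good for $j$} if the sum of $g_\omega(x,J)$ over these intervals is at least $\delta R^{j+1}/8$. In \eqref{two} with $H=H_j$ and $N=R^{j+1}$, the intervals inside $[1,R^j]$ contribute at most $4R^j\le\delta R^{j+1}/4$. So, of any two perpendicular eighth roots of unity, at least one is good for $j$.

Let $y$ begin with any word of $Y$ of length $R^{j_0}$, and suppose that $y$ has been defined up to $R^j$. Take an eighth root of unity nearest to the direction of $\Sigma_{R^j}$ (any root, if this sum vanishes). Its two neighbors are perpendicular, so one of them, say $\omega$, is good for $j$. Moreover,
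$$
\re(\overline\omega\,\Sigma_{R^j})\ge|\Sigma_{R^j}|\cos\tfrac{3\pi}8\ge\tfrac13|\Sigma_{R^j}|.
$$
On each $J\subset(R^j,R^{j+1}]$ let $y$ agree with a maximizer for $g_\omega(x,J)$. Each completed interval adds a nonnegative amount to $\re(\overline\omega\,\Sigma_N)$. Hence
$$
|\Sigma_{R^{j+1}}|\ge\tfrac18\delta R^{j+1},\qquad|\Sigma_N|\ge\tfrac13|\Sigma_{R^j}|-2H_j\quad(R^j\le N\le R^{j+1}).
$$
The resulting patchwork satisfies $\liminf_N|\Sigma_N|/N\ge\delta/(24R)$.
\end{proof}

\section{General sequences}

The measure $\nu$ produced by Lemma \ref{fromkit} need not be ergodic, and its useful ergodic components may vary with $\mu$. The key to Theorem \ref{main} is that a single ergodic measure can take its place.

\begin{thm}\label{single}
Let $\nu\in\M$ and $\eps>0$. There exist $\tau\in\Erg$ and $\delta>0$ such that every $s\in\Erg$ with $k(s,\nu)\ge\eps$ satisfies
$$
k(s,\omega\tau)+k(s,i\omega\tau)\ge\delta\qquad\text{for all }|\omega|=1.
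$$
\end{thm}

The related problem of finding a common ergodic \emph{extension} for a family of ergodic systems is studied in \cite{ADKL}. We need only correlation, but we need it uniformly. Before proving the theorem, let us deduce the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Fact \ref{limit} gives
\begin{equation}\label{upper}
c^-(x)\le\sup_{\nu\in\Erg}\ \inf_{\mu\in V(x)}\corr(\mu,\nu),
\end{equation}
so (1) implies (2). Suppose that $\nu\in\Erg$ and $\corr(\cdot,\nu)\ge c$ on $V(x)$. By \eqref{four}, we have $\sum_{r=0}^3k(\cdot,i^r\nu)\ge c$ on $V(x)$. This function is affine and upper semicontinuous, so the inequality extends to $\widehat V(x)$, and $C\ge c/4$ there. Thus (2) implies (3). By Proposition \ref{minimax}, the infimum in (3) is $\rho(x)$. So (3) and (4) are equivalent, and $c^-(x)\le4\rho(x)$.

Finally, let $\rho(x)=2\eps>0$. By \eqref{rho}, there are $\B_n\in\K_n$ with $\Phi_{\B_n}\ge2\eps-\frac1n$ on $V(x)$. Lemma \ref{fromkit} gives one measure $\nu\in\M$ such that $\int k(s,\nu)\,dP_\mu(s)\ge2\eps$ for all $\mu\in V(x)$. Since $k\le1$, we get
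$$
P_\mu\{s:k(s,\nu)\ge\eps\}\ge\eps\qquad(\mu\in V(x)).
$$
Take $\tau$ and $\delta$ from Theorem \ref{single}. By Lemma \ref{affine} and the nonnegativity of $k$, we have $k(\mu,\omega\tau)+k(\mu,i\omega\tau)\ge\eps\delta$ for all $\mu\in V(x)$ and $|\omega|=1$. Proposition \ref{steer} now gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
We may assume that $\Erg_\eps=\{s\in\Erg:k(s,\nu)\ge\eps\}$ is nonempty.

\smallskip
\emph{Reduction to finitely many measures.} If $s_1,\dots,s_m\in\Erg_\eps$ satisfy $k(s_j,s_l)<\eps^2/2$ for $j\ne l$, then Lemma \ref{bessel} gives $m^2\eps^2\le m+m^2\eps^2/2$, that is, $m\le2/\eps^2$. Fix a longest such list. Then
\begin{equation}\label{net}
\max_{1\le j\le m}k(s,s_j)\ge\eps^2/2\qquad\text{for every }s\in\Erg_\eps.
\end{equation}

\smallskip
\emph{Construction of $\tau$.} Let $(Z,\zeta,T)$ be an ergodic joining of the two-sided extensions of $s_1,\dots,s_m$. Let $f_j$ be the first coordinate of the $j$th process minus its mean. Let $\pi:Z\to G$ be the Kronecker factor, an ergodic rotation of a compact metrizable Abelian group, and disintegrate $\zeta=\int_G\zeta_u\,du$ over the Haar measure. Put
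$$
w_j=f_j-\E(f_j|G)\circ\pi.
$$
Then $|w_j|\le4$, and $\int w_j\,d\zeta_u=0$ for almost every $u$.

Let $A=\{1,\dots,m\}\times\{0,1,2,3\}$, and let $T$ act on $Z^A$ coordinatewise. For $\theta\in G^A$ define
$$
\lambda_\theta=\int_G\ \prod_{a\in A}\zeta_{u+\theta_a}\,du.
$$
It is classical that the invariant functions of a finite product of ergodic systems are measurable with respect to the product of their Kronecker factors (see \cite[Chapter 4]{F}). The invariant functions on $G^A$ are those constant on the cosets of the diagonal subgroup. The $\lambda_\theta$ are the conditional measures of $\zeta^A$ over these cosets, so almost all of them are ergodic. Fix such a $\theta$.

In $(Z^A,\lambda_\theta)$, each coordinate $z_a$ is a factor map onto $Z$. The element $u=\pi(z_a)-\theta_a$ does not depend on $a$ and defines a factor map onto $G$. Given $u$, the coordinates $z_a$ are independent.

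Choose numbers $\gamma_\chi>0$, indexed by the nontrivial characters of $G$, with $\sum_\chi\gamma_\chi\le1$, and let $\phi=\sum_\chi\gamma_\chi\chi$ (so $\phi=0$ if $G$ is trivial). On $Z^A$ define
$$
p=\phi(u)+\sum_{(j,r)\in A}i^rw_j(z_{j,r}).
$$
Then $|p|\le M=1+16m$ and, by conditional independence,
\begin{equation}\label{cond}
\E(p\,|\,u)=\phi(u),\qquad\E(p\,|\,z_{j,r})=\phi(u)+i^rw_j(z_{j,r}).
\end{equation}
Let $\tau\in\Erg$ be the law of the sequence $(\frac1Mp\circ T^{n-1})_{n\ge1}$.

\smallskip
\emph{Verification.} Suppose that no $\delta$ works. Then there are $t_n\in\Erg_\eps$ and $|\omega_n|=1$ with
$$
\sigma_n=M\bigl(k(t_n,\omega_n\tau)+k(t_n,i\omega_n\tau)\bigr)\to0.
$$
By \eqref{net}, we may assume that $k(t_n,s_j)\ge\eps^2/2$ for one fixed $j$. Gluing along $s_j$, extend an optimal joining of $t_n$ and $s_j$ to a joining $\xi_n$ of $t_n$ and $Z$. Let $h_n\in L^2(\zeta)$ be the conditional expectation, given $Z$, of the centered first coordinate of the process $t_n$. Then
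\begin{equation}\label{hn}
\|h_n\|_2\le1,\qquad\int h_n\,d\zeta=0,\qquad\re\langle h_n,f_j\rangle\ge\eps^2/2.
\end{equation}
Let $h_n'=\E(h_n|G)$, and for $v\in G$ let
$$
\psi_n(v)=\int_Gh_n'(u+v)\overline{\phi(u)}\,du=\sum_\chi\gamma_\chi\langle h_n',\chi\rangle\chi(v).
$$
We can glue $\xi_n$ to $(Z^A,\lambda_\theta)$ in two ways, each of which gives a joining of $t_n$ and $\tau$. The covariances are computed from \eqref{cond}.
\begin{enumerate}
\item[(a)] Gluing along $G$, by the factor map $u+v$, gives covariance $\frac1M\psi_n(v)$.
\item[(b)] Gluing along $Z$, by the factor map $z_{j,r}$, gives covariance
$$
\tfrac1M\bigl(\psi_n(\theta_{j,r})+i^{-r}\langle h_n,w_j\rangle\bigr).
$$
\end{enumerate}

By (a), the real and imaginary parts of $\overline{\omega_n}\psi_n$ are bounded above by $Mk(t_n,\omega_n\tau)$ and $Mk(t_n,i\omega_n\tau)$, respectively. Both have integral zero, so $\|\psi_n\|_1\le2\sigma_n\to0$. All the $\gamma_\chi$ are positive, hence $\langle h_n',\chi\rangle\to0$ for every nontrivial $\chi$. In view of \eqref{hn}, $h_n'$ tends weakly to zero in $L^2(G)$. By dominated convergence in the series for $\psi_n$, also $\|\psi_n\|_\infty\to0$.

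Now (b) gives
$$
\re\bigl(\overline{\omega_n}\,i^{-r}\langle h_n,w_j\rangle\bigr)\le\sigma_n+\|\psi_n\|_\infty\qquad(r=0,1,2,3),
$$
so $\langle h_n,w_j\rangle\to0$. Altogether,
$$
\langle h_n,f_j\rangle=\langle h_n',\E(f_j|G)\rangle+\langle h_n,w_j\rangle\to0,
$$
which contradicts \eqref{hn}.
\end{proof}

The last step gives no estimate of $\delta$ in terms of $\eps$. Theorem \ref{nobound} shows that there is none.

\section{Examples}

All our examples come from a standard concatenation, of the kind used in \cite{Sig}.

\begin{lem}\label{concat}
Given blocks $W_1,W_2,\dots$, let $x=W_1^{r_1}W_2^{r_2}\cdots$, where $r_j$ is the least integer with
$$
r_j|W_j|\ge j\Bigl(|W_{j+1}|+\sum_{l<j}r_l|W_l|\Bigr).
$$
Let $L$ be the set of accumulation points of the sequence $(\nu_{W_j})$. Then $L\subset V(x)$, and every member of $V(x)$ is a convex combination of two members of $L$.
\end{lem}

\begin{proof}
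Let $N_j=\sum_{l\le j}r_l|W_l|$. For $N_j\le N\le N_{j+1}$, the block $x_{[1,N]}$ consists of $W_j^{r_j}$, a power of $W_{j+1}$, and at most $N/j$ other symbols. So $\emp_N(x)$ is within $o(1)$ of a convex combination of $\nu_{W_j}$ and $\nu_{W_{j+1}}$, and for $N=N_j$ it is within $o(1)$ of $\nu_{W_j}$.
\end{proof}

We also use an observation from \cite[Example 5.1]{CDS}: an ergodic system is disjoint from the circle rotation by $\alpha$ for all but countably many $\alpha$. For a Borel function $\varphi:\R/\Z\to\D$, let $\mu_{\varphi,\alpha}$ be the law of $(\varphi(\theta+n\alpha))_{n\ge1}$, with $\theta$ uniformly distributed. By that observation and Lemma \ref{affine},
\begin{equation}\label{twist}
C\Bigl(\frac1{b-a}\int_a^b\mu_{\varphi,\alpha}\,d\alpha\Bigr)=0\qquad\text{whenever }a<b.
\end{equation}

\begin{exam}\label{hull}
There is $x$ with $C\ge\frac14$ on $V(x)$ and yet $c^-(x)=0$. Let $\varphi(\theta)=e^{2\pi i\theta}$, and let $(\alpha_j)$ list the rationals in $[\frac14,\frac13]$ without repetitions. Apply Lemma \ref{concat} with $W_j$ equal to one period of $(\varphi(n\alpha_j))_n$. The denominators tend to infinity, so $L=\{\mu_{\varphi,\alpha}:\frac14\le\alpha\le\frac13\}$.

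For irrational $\alpha$ we have $C(\mu_{\varphi,\alpha})=1$. If $\alpha=\alpha_j$ has denominator $q$, then $q\ge3$, and every ergodic component $s$ of $\mu_{\varphi,\alpha}$ satisfies $k(s,\nu_{W_j})\ge\cos(\pi/q)\ge\frac12$. Thus $C\ge\frac12$ on $L$ and $C\ge\frac14$ on $V(x)$. By \eqref{twist}, however, $C$ vanishes at a point of $\widehat V(x)$. So $c^-(x)=0$, by Theorem \ref{main}.
\end{exam}

The example for Theorem \ref{nobound} uses a single period $q$. We identify $q$-periodic sequences with functions on $\Z_q$, and take norms and inner products with respect to the uniform probability. The next lemma combines Maurey's sampling argument \cite{P} with a count of sign patterns.

\begin{lem}\label{count}
Given $\eps>0$, for large $q$ there are $d_1,\dots,d_{20}:\Z_q\to\{-1,1\}$ with the following property. For every $w:\Z_q\to\D$ there is $v:\Z_q\to[-1,1]$, of mean zero, such that
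$$
\max_l\,\langle v,d_l\rangle\ge\tfrac1{20}\qquad\text{and}\qquad\max_j|\langle v,S^jw\rangle|\le\eps.
$$
\end{lem}

\begin{proof}
Let $M=2/\eps$, and let $D_w$ be the convex hull of the $4q$ functions $\re(i^rS^jw)$. Call a tuple $d=(d_l)\in\{-1,1\}^{20q}$ \emph{bad} if, for some $w:\Z_q\to\D$, every $d_l$ is at $L^1$-distance less than $\frac1{20}$ from the convex set $MD_w+\R$.

A tuple which is not bad has the required property. Indeed, given $w$, the separation theorem provides $l$ and a real $v$ with $\|v\|_\infty\le1$ such that
$$
1\ge\langle v,d_l\rangle\ge\tfrac1{20}+\sup\{\langle v,e\rangle:e\in MD_w+\R\}.
$$
The supremum is finite, so $v$ has mean zero. It is nonnegative, so $\langle v,d_l\rangle\ge\frac1{20}$. It is at most one, so the real and imaginary parts of each $\langle v,S^jw\rangle$ have modulus at most $1/M$.

It remains to count the bad tuples. Let $R=\lceil(20M)^2\rceil$. An element of $D_w$ is the expectation of a random function of the form $\re(i^rS^jw)$. The average of $R$ independent samples has mean square error at most $1/R$, so some such average is within $R^{-1/2}$ of it in $L^1$. Hence, if $d$ is bad, then $\|d_l-e_l\|_1\le\frac1{10}$ for some functions
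$$
e_l=b_l+\frac MR\sum_{n=1}^R\re\bigl(i^{r_{l,n}}S^{j_{l,n}}w\bigr),\qquad b_l\in\R.
$$
There are $(4q)^{20R}$ choices of the indices $r_{l,n},j_{l,n}$. Once they are fixed, $e=(e_l)$ depends real-linearly on $w$ and $(b_l)$. So it lies in a fixed subspace of $\R^{20q}$ of dimension at most $2q+20$.

Assign to $e$ the sign vector equal to $1$ where $e>0$ and to $-1$ elsewhere. Any $2q+21$ coordinates satisfy a nontrivial linear relation on our subspace, so not all sign patterns occur on them. By the Sauer--Shelah lemma \cite{Sa}, the subspace yields at most
$$
\Lambda=\sum_{j\le2q+20}\binom{20q}j
$$
sign vectors. The tuple $d$ differs from the sign vector of $e$ in at most $2q$ places, since each such place has $|d-e|\ge1$. So the number of bad tuples is at most
$$
(4q)^{20R}\Lambda^2=2^{20q(2h+o(1))},
$$
where $h<0.47$ is the binary entropy of $\frac1{10}$. For large $q$ this is less than $2^{20q}$.
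\end{proof}

\begin{proof}[Proof of Theorem \ref{nobound}]
Apply Lemma \ref{count} with $\eps/2$. In the set of all $v:\Z_q\to[-1,1]$ with mean zero and $\max_l\langle v,d_l\rangle\ge\frac1{20}$, choose a finite subset $\mathcal V$ which is $\eps/2$-dense in the supremum norm. Let $x$ be given by Lemma \ref{concat}, with $W_j$ running cyclically through $\mathcal V$. Then $V(x)$ contains the measures $\nu_v$, $v\in\mathcal V$, and $\widehat V(x)$ is their convex hull.

The affine function $\sum_{l=1}^{20}k(\cdot,\nu_{d_l})$ is at least $\frac1{20}$ at each $\nu_v$, hence on $\widehat V(x)$. So $C\ge\frac1{400}$ on $\widehat V(x)$, that is, $\rho(x)\ge\frac1{400}$.

Now let $\nu\in\Erg$, and fix an ergodic joining $\xi_0$ of the rotation on $\Z_q$ with $\nu$. Averaging any joining of these two systems over the translations of $\Z_q$ gives the product measure. By uniqueness of the ergodic decomposition, every ergodic joining is thus a translate of $\xi_0$. Let $w=\E_{\xi_0}(y_1|\Z_q)$. Every joining of $\nu_v$ with $\nu$ lifts to a joining of $\Z_q$ with $\nu$, and $v$ has mean zero, so
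$$
\corr(\nu_v,\nu)\le\max_j|\langle v,S^jw\rangle|\qquad(v\in\mathcal V).
$$
By Lemma \ref{count} and the choice of $\mathcal V$, the right side is at most $\eps$ for some $v\in\mathcal V$. Inequality \eqref{upper} gives $c^-(x)\le\eps$.
\end{proof}

For the last example we need two theorems of Hurewicz, see \cite[Theorem 21.18 and Section 27.B]{Ke}.
\begin{itemize}
\item If a Borel subset $\mathcal N$ of a Polish space is not a $G_\delta$, then there is a Cantor set $\Delta$ such that $\Delta\cap\mathcal N$ is countable and dense in $\Delta$.
\item The nonempty compact subsets of a countable dense subset of a Cantor set $\Delta$ form a complete coanalytic set in the hyperspace of $\Delta$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{nonborel}]
By \eqref{lip}, in the definition of $\rho$ and in \eqref{formula} it is enough to use kits whose entries have rational real and imaginary parts. So $\rho$ and $C$ are Borel functions, and Theorem \ref{main} gives the first assertion. By Theorem \ref{exact}, the complement of $\U$ is the projection of the Borel set $\{(x,\mu):\mu\in V(x),\ C(\mu)>0\}$. Hence $\U$ is coanalytic.

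Let $\M_2$ be the set of invariant measures on $\{-1,1\}^\N$, and let
$$
\mathcal N=\{\mu\in\M_2:C(\mu)=0\}.
$$
This set is Borel, and it is convex by Lemma \ref{affine}. Recall that in $\M_2$ the periodic measures are dense and the ergodic ones form a dense $G_\delta$ \cite{Sig}.

Given $W\in\{-1,1\}^q$, let $\varphi$ equal $W_j$ on $[\frac{j-1}q,\frac jq)$. The map $\alpha\mapsto\mu_{\varphi,\alpha}$ is continuous, and $\mu_{\varphi,1/q}=\nu_W$. Applying \eqref{twist} on short intervals around $1/q$, we see that $\nu_W$ lies in the closure of $\mathcal N$. So $\mathcal N$ is dense. On the other hand, an ergodic measure which is not a point mass is correlated to itself. Thus $\mathcal N$ misses a dense $G_\delta$, and by Baire's theorem $\mathcal N$ is not a $G_\delta$. Let $\Delta\subset\M_2$ be the Cantor set given by the first theorem of Hurewicz.

For nonempty compact $L\subset\Delta$, choose points $\mu_j(L)\in L$, Borel in $L$, so that every tail of the sequence $(\mu_j(L))_j$ is dense in $L$. This is possible by the selection theorem \cite[Theorem 12.13]{Ke}, with each selector repeated infinitely often. Fix a metric on $\M_2$ and an enumeration of the blocks over $\{-1,1\}$. Let $W_j$ be the first block for which $\nu_{W_j}$ is at distance less than $1/j$ from $\mu_j(L)$, and let $x_L$ be the sequence from Lemma \ref{concat}.

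The map $L\mapsto x_L$ is Borel, and $V(x_L)$ lies between $L$ and its convex hull. By Theorem \ref{exact} and the convexity of $\mathcal N$,
$$
x_L\in\U\iff L\subset\Delta\cap\mathcal N.
$$
The second theorem of Hurewicz completes the proof.
\end{proof}

\appendix
\section{Multipliers}

Call $u\in\Omega$ a \emph{multiplier} if the termwise product $uv$ belongs to $\U$ for every $v\in\U$. Call it \emph{mean slowly varying} if $\frac1N\sum_{n\le N}|u_n-u_{n+1}|\to0$. G\'orska, Lema\'nczyk and de la Rue proved that mean slowly varying sequences are multipliers \cite[Corollary~I]{GLR}, and suggested that there are no others. They test against all uniquely ergodic systems. This gives the same class $\U$, by Fact \ref{limit} and Theorem \ref{exact}.

\begin{prop}
Every multiplier is mean slowly varying.
\end{prop}

\begin{proof}
Constants belong to $\U$, so a multiplier $u$ belongs to $\U$. We claim that so does
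$$
v_n=\tfrac12(-1)^n\overline{(u_n-u_{n+1})}.
$$
Let $y$ be strictly ergodic, with invariant measure $\nu$ and mean $b$. Put $z_n=(-1)^n\overline{(y_n-b)}$, $z_0=0$, and $z_n'=\frac14(z_n-z_{n-1})\in\D$. Summation by parts gives
\begin{equation}\label{parts}
\overline{\corr_N(v,y)}=\frac2N\sum_{n\le N}u_n\overline{z_n'}+o(1).
\end{equation}
As in the proof of Theorem \ref{nobound}, $\nu$ has at most two ergodic joinings with the rotation on $\Z_2$. So every measure in $V(z')$ is a convex combination of at most two ergodic measures $\nu_l$. Each of these has mean zero, because $z'$ is read from a coboundary.

Any accumulation point of the empirical measures of $(u,z')$ is therefore a convex combination, with positive weights, of joinings $\xi_l$ of some $\mu_l\in\M$ with the $\nu_l$. The same combination of the $\mu_l$ lies in $V(u)$, where $C$ vanishes. By Lemma \ref{affine}, $C(\mu_l)=0$, so $\cov(\xi_l)=0$. Since the $\nu_l$ have mean zero, \eqref{parts} tends to zero, which proves the claim.

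Now $uv\in\U$. Testing it against $((-1)^n)$ gives $\frac1N\sum_{n\le N}u_n\overline{(u_n-u_{n+1})}\to0$. Finally,
$$
2\re\bigl(u_n\overline{(u_n-u_{n+1})}\bigr)=|u_n-u_{n+1}|^2+|u_n|^2-|u_{n+1}|^2.
$$
The last two terms telescope, so $\frac1N\sum_{n\le N}|u_n-u_{n+1}|^2\to0$.
\end{proof}

\end{document}
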